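\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}

\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}[1]{\left\|#1\right\|_{TV}}

\begin{document}

\title{Mutual Information as the Amortized Cost\\ of Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuff and Yu showed that a bound on conditional mutual information is qualitatively equivalent to $(\epsilon,\delta)$-differential privacy. The $\delta$ that results is ordinarily too large to protect anyone, and for a single statistical task, differential privacy with a small $\delta$ can require exponentially more data than the information constraint.

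We prove that this gap closes under amortization. Suppose each of $n$ individuals holds $k$ independent attributes, and an arbitrary statistical task is to be solved for each attribute. Once $k\ge n$, any solution that leaks one nat per individual can be replaced by a differentially private solution with only a polylogarithmic factor more data, whatever the alphabet sizes. For smaller $k$ the overhead is exponential in $n/k$, and this is unavoidable. As $k\to\infty$, the sample complexity of every task is $\kappa\sqrt{k/\min\{\epsilon,\epsilon^2\}}$ up to a universal constant factor and lower-order terms, where $\kappa$ is defined by the mutual information needed for one copy. This holds even for $\delta=e^{-o(\sqrt k)}$, so the factor $\sqrt{\ln(1/\delta)}$ of advanced composition is unnecessary for independent attributes. Finally, with $n$ fixed, the quantity of Cuff and Yu is exactly the limiting value of $\epsilon/k$ needed to imitate $k$ uses of a mechanism.
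\end{abstract}

\section{Introduction}

Differential privacy and mutual information both measure what a response reveals about one entry of a database. The first gives the guarantee that an individual wants. The second obeys a chain rule and leads to convex optimization problems, so it is much easier to design with. It would be valuable to know when a design that meets the second constraint can be turned into one that meets the first.

Consider a database $X^n=(X_1,\dots,X_n)$ and a mechanism $M$ whose response $Y$ has distribution $M_x$ on input $x$. Write $X^{-i}$ for all entries other than $X_i$.

\begin{definition}[Differential Privacy \cite{dmns,dkmmn}]
A mechanism is {\em $(\epsilon,\delta)$-DP} if $M_x(E)\le e^\epsilon M_{x'}(E)+\delta$ for every event $E$ and all databases $x,x'$ that differ in one entry.
\end{definition}

\begin{definition}[Mutual-Information Differential Privacy \cite{cuff-yu}]
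A mechanism is {\em $\rho$-MI-DP} if $I(X_i;Y|X^{-i})\le\rho$ nats for every $i$ and every distribution of $X^n$.
\end{definition}

Cuff and Yu \cite{cuff-yu} proved that
\begin{equation}
\label{eq:cy}
(\epsilon,0)\text{-DP}\ \Longrightarrow\ \min\{\epsilon,\epsilon^2\}\text{-MI-DP},
\qquad
\rho\text{-MI-DP}\ \Longrightarrow\ (0,\sqrt{2\rho})\text{-DP}.
\end{equation}
The second implication is nearly tight, yet a meaningful guarantee needs $\delta\ll1/n$. Indeed, publishing a random entry satisfies MI-DP whenever an entry has fewer than about $n$ bits. So the two constraints admit very different mechanisms. The question left open is whether they allow the same problems to be solved from the same amount of data.

Information quantities usually acquire their operational meaning when many instances of a problem are handled together. We pose the question in that form.

\begin{definition}[Task]
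\label{def:task}
A {\em task} consists of finite sets $\cx$ and $\cy$, a nonempty family $\cp$ of distributions on $\cx$, and a loss $\ell:\cp\times\cy\to[0,1]$. In the {\em $k$-fold task}, each entry is a vector of $k$ attributes in $\cx^k$ and the response is $(Y_1,\dots,Y_k)\in\cy^k$. A mechanism has {\em risk} $\Delta$ if
\begin{equation}
\E\,\ell(P_j,Y_j)\le\Delta\quad\text{for every } j,
\end{equation}
whenever the entries are i.i.d.\ from $P_1\times\dots\times P_k$ with $P_1,\dots,P_k\in\cp$.
\end{definition}

Estimation, testing, selection and PAC learning all fit this definition. Independence is assumed only in measuring risk. Privacy must hold for every database, and it protects all $k$ attributes of an individual at once.

Our main claim, stated in Section~\ref{sec:main}, is that DP and MI-DP have nearly the same sample complexity for every $k$-fold task once $k$ is comparable to $n$. As $k$ grows, the first implication of \eqref{eq:cy} becomes reversible at the price of a universal constant factor in the number of entries. Both complexities are then determined by an information quantity of a single copy of the task.

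The mechanisms that achieve this do not answer the $k$ questions separately. They couple the answers so as to remove the tail of the privacy loss while nearly preserving the distribution of each answer. For instance, the means of $k$ independent bits can be estimated to constant accuracy from $O(\sqrt k/\epsilon)$ entries with $\delta=\exp(-k^{0.49})$. The Gaussian mechanism, which is optimal for worst-case data, needs order $k^{0.745}/\epsilon$.

Section~\ref{sec:exact} gives an exact identity for a fixed number of entries. Section~\ref{sec:consequences} derives a general square-root lower bound and a near-linear connection with replicability. Section~\ref{sec:limits} shows why amortization and independence are needed. Our results concern sample complexity only: the mechanisms are not computationally efficient, and the constants are not optimized.

\section{Preliminaries}

\subsection{Notation}

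We write $[n]=\{1,\dots,n\}$, and $x_A$ for the subsequence of $x$ indexed by $A$. A database is viewed as a table whose rows are entries and whose columns are attributes. A {\em single-column} mechanism is one for $k=1$. Its {\em output law} under $P$ is the distribution of its response when the entries are i.i.d.\ from $P$.

The total mass of a nonnegative measure $\nu$ is $|\nu|$, and inequalities between measures are pointwise. Our mechanisms may return a failure symbol $\bot$, whose point mass is $\one_\bot$. It is always replaced at the end by a fixed valid response, which does not affect any of the bounds. The letter $C$ denotes absolute constants.

\subsection{Divergences}

Let $f(t)=t\ln t-t+1$. For nonnegative measures $p$ and $r$ on a finite set, define
\[
D(p\|r)=\sum_y r(y)f\!\left(\frac{p(y)}{r(y)}\right),\qquad
\chi^2(p\|r)=\sum_y\frac{(p(y)-r(y))^2}{r(y)},\qquad
H(p,r)=\|\sqrt p-\sqrt r\|_2 .
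\]
For probability measures, $D$ is the Kullback-Leibler divergence and $H$ is the Hellinger distance. The following facts are standard (see \cite{pw}) or follow by calculus.

\begin{property}
\label{prop:div}
For probability measures, $\tv{p-r}^2\le H^2\le D\le\chi^2$, and $\tv{p-r}^2\le\min\{D/2,\chi^2/4\}$. Also, $t(\ln t-1)\le f(t)\le(t-1)^2$ for all $t\ge 0$, and $f(t)\le2(1-\sqrt t)^2$ for $t\le1$.
\end{property}

\begin{property}
\label{prop:golden}
For a channel $W$ and any nonnegative measure $R$, we have $I(X;Y)\le\E\,D(W_X\|R)$. Equality holds when $R$ is the distribution of $Y$.
\end{property}

\begin{property}
\label{prop:indep}
If $U_1,\dots,U_m$ are independent, then
$\sum_iI(U_i;Y)\le I(U^m;Y)\le\sum_iI(U_i;Y|U^{-i})$.
\end{property}

\subsection{The Information Cost of a Task}

\begin{definition}[Information Cost]
For a single-column mechanism $W$ on $s$ entries, let $\IC(W)=\sup_{P\in\cp}I(X^s;Y)$, where $X^s\sim P^s$. Let $\IC(s,\Delta)$ be the minimum of $\IC(W)$ over such mechanisms with risk $\Delta$, or $\infty$ if there are none. Define $\kappa(\Delta)\ge0$ by
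\begin{equation}
\kappa(\Delta)^2=\liminf_{s\to\infty}\ s\cdot\IC(s,\Delta).
\end{equation}
\end{definition}

Let $\Delta_0$ be the infimum of the risks attainable with any number of entries and no privacy constraint.

\begin{property}
\label{prop:cont}
The function $\kappa$ is finite, nonincreasing and continuous on $(\Delta_0,\infty)$.
\end{property}

\begin{proof}
Monotonicity is clear. For $\Delta_1>\Delta_0$, take a mechanism with risk $\Delta_1$ on $s_0$ entries, and run it on a random one of $m$ disjoint blocks. The expected $\chi^2$ divergence from the output law is at most $|\cy|/m$. Hence $\limsup_s s\,\IC(s,\Delta_1)\le s_0|\cy|$. Mutual information is convex in the mechanism, so
$\kappa((1-t)\Delta+t\Delta_1)^2\le\kappa(\Delta)^2+ts_0|\cy|$ for $t\in[0,1]$. Together with monotonicity, this gives continuity on $(\Delta_1,\infty)$.
\end{proof}

\section{Main Result}
\label{sec:main}

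\subsection{Amortized Equivalence}

The first theorem holds for every $k$, and nothing in it depends on the task or its alphabets.

\begin{thm}[Equivalence]
\label{thm:main}
Fix a task, $k\ge1$, $\epsilon,\rho\in(0,1]$ and $\delta,\gamma\in(0,\frac12)$.
\begin{enumerate}
\item[(a)] If an $(\epsilon,\delta)$-DP mechanism on $n$ entries has risk $\Delta$ for the $k$-fold task, then some $(\epsilon^2+5n\delta)$-MI-DP mechanism on $n$ entries has risk $\Delta+n\delta$.
\item[(b)] If a $\rho$-MI-DP mechanism on $n$ entries has risk $\Delta$ for the $k$-fold task, then some $(\epsilon,\delta)$-DP mechanism has risk $\Delta+\gamma$ and uses at most
\begin{equation}
\label{eq:main}
\frac{Cn}{\epsilon\gamma^2}\,\exp\left(\frac{12\rho n}{\gamma k}\right)\ln^4\frac{nk}{\epsilon\delta\gamma}
\end{equation}
entries.
\end{enumerate}
\end{thm}

For fixed $\epsilon$ and $\gamma$ and $k\ge n$, the overhead in (b) is polylogarithmic. Example~\ref{eg:support} shows that the exponential dependence on $n/k$ is necessary.

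In the limit, the logarithms disappear and the dependence on $\epsilon$ becomes tight. Let $N_{\rm DP}(k,\epsilon,\delta,\Delta)$ and $N_{\rm MI}(k,\rho,\Delta)$ be the least numbers of entries with which the $k$-fold task can be solved with risk $\Delta$ under $(\epsilon,\delta)$-DP and under $\rho$-MI-DP.

\begin{thm}[Direct Sum]
\label{thm:limit}
Fix a task, $\Delta>\Delta_0$ and $\epsilon>0$, and let $\rho=\min\{\epsilon,\epsilon^2\}$. Suppose that $\delta_k=o(1/\sqrt k)$ and $\ln(1/\delta_k)=o(\sqrt k)$. Then, as $k\to\infty$, every limit point of
\begin{equation}
\frac{N_{\rm DP}(k,\epsilon,\delta_k,\Delta)}{\sqrt{k/\rho}}
\qquad\text{and of}\qquad
\frac{N_{\rm MI}(k,\rho,\Delta)}{\sqrt{k/\rho}}
\end{equation}
lies in the interval $[\kappa(\Delta),\,520\,\kappa(\Delta)]$.
\end{thm}

\subsection{Related Work}

Bounds on information in terms of privacy appear in \cite{mcgregor,de,cuff-yu,rogers}; see \cite{unsal} for a survey. Theorem~\ref{thm:main}(a) is a simple bound of this kind. Changing the mechanism slightly lets it avoid the cardinality term of \cite[Lemma~3]{cuff-yu}. Our main contribution is the opposite direction.

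Learners with small mutual information were studied in \cite{little}, and they learn the same binary classes as private learners \cite{zoo}. For general tasks, \cite{gkm,stable} relate privacy to replicability \cite{ilps}, and \cite{stable} also relates it to max-information. Those equivalences concern one instance and lose a polynomial factor, which is necessary there \cite{stable}. Applying them to each column and then composing would lose a power of $k$ in \eqref{eq:main}.

Advanced composition \cite{drv} charges a factor $\sqrt{k\ln(1/\delta)}$ for $k$ responses. This is optimal for black-box composition \cite{kov} and for the column means of a worst-case database \cite{buv,su}. A direct-sum problem for private learning, in which the instances share their unlabeled examples, is studied in \cite{bns}. We know of no earlier characterization that is tight for every task.

The overall picture is modeled on communication complexity, where information equals amortized communication \cite{br} although the gap for one instance can be exponential \cite{braverman,gkr}. Lemma~\ref{lem:single} is the embedding and minimax argument of that literature \cite{bjks,braverman}. Obtaining worst-case privacy from good behavior on typical inputs is also an established theme \cite{ptr,bcsz}. The closest precedent for Lemma~\ref{lem:monotone} is \cite{fewexamples}, which uses stability under deletions. The median step in Lemma~\ref{lem:chi} is the device of \cite{ny,hs}. To our knowledge, the harmonic-mean mechanism of Lemma~\ref{lem:harmonic} is new.

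\subsection{Proof of Theorem~\ref{thm:main}}

Part (a) follows from the first lemma, proved in Appendix~\ref{app:dptomi}.

\begin{lem}[From DP to MI-DP]
\label{lem:dptomi}
For any $\epsilon>0$, every $(\epsilon,\delta)$-DP mechanism on $n$ entries is within total variation $n\delta$, on every input, of a $(\min\{\epsilon,\epsilon^2\}+5n\delta)$-MI-DP mechanism.
\end{lem}

For part (b), we extract a single-column mechanism that uses little information and then assemble $k$ copies of it privately.

\begin{lem}[Reduction to one column]
\label{lem:single}
If a $\rho$-MI-DP mechanism on $n$ entries has risk $\Delta$ for the $k$-fold task, then $\IC(n,\Delta)\le\rho n/k$.
\end{lem}

\begin{proof}
Let $\pi$ be a finitely supported distribution on $\cp$. Draw $\Theta_1,\dots,\Theta_k$ i.i.d.\ from $\pi$, and then draw the columns $Z_j\sim\Theta_j^n$ independently. Given $\Theta=(\Theta_1,\dots,\Theta_k)$, the rows are independent and so are the columns. Thus Property~\ref{prop:indep} gives
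\begin{equation}
\sum_jI(Z_j;Y_j|\Theta_j)\le\sum_jI(Z_j;Y|\Theta)\le I(X^n;Y|\Theta)\le\sum_iI(X_i;Y|X^{-i},\Theta)\le\rho n.
\end{equation}
The first step uses that, given $\Theta_j$, the column $Z_j$ is independent of the rest of $\Theta$.

The channel from $Z_j$ to $Y_j$, with the other columns averaged out, is a single-column mechanism. It has risk $\Delta$ on all of $\cp$, and for some $j$ its information averaged over $\pi$ is at most $\rho n/k$. The mechanisms with risk $\Delta$ form a compact convex set. The averaged information is convex and continuous in the mechanism and linear in $\pi$. By the minimax theorem, for each finite subset of $\cp$ one mechanism meets the bound on the whole subset. Compactness extends this to $\cp$.
\end{proof}

Both of our private mechanisms come from the next lemma. It asks only that adding an entry never increase the weight of a response by much. The weights need not be normalized.

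\begin{lem}[Privacy from one-sided bounds]
\label{lem:monotone}
Let $a\ge1$ be an integer and $b>0$. Suppose that a nonnegative measure $\nu_z$ on responses is given for each sequence $z$ of at least $a$ entries, such that
\begin{enumerate}
\item[(i)] $|\nu_z|\le1$ if $z$ has length $a$;
\item[(ii)] $\nu_z\le b\,\nu_{z'}$ if $z$ is longer than $a$ and $z'$ is obtained from it by deleting one entry.
\end{enumerate}
For $N\ge a$, $q>0$, $0<\delta\le qb$, and a database $x$ with $N$ entries, put
\begin{equation}
F_x=\sum_{A\subseteq[N],\ |A|\ge a}q^{|A|}\nu_{x_A}+Z_0\one_\bot,
\qquad Z_0=\frac1\delta\binom Na q^a .
\end{equation}
Then the mechanism $x\mapsto F_x/|F_x|$ is $(4\ln(1+qb),\delta)$-DP.
\end{lem}

\begin{proof}
Let $x$ and $x'$ differ in entry $i$. Let $G$ be the sum of $Z_0\one_\bot$ and the terms with $i\notin A$, which is the same for both databases. A term with $i\in A$ and $|A|>a$ is at most $qb$ times the term for $A\setminus\{i\}$. The terms with $|A|=a$ have total mass at most $\delta Z_0\le\delta|G|$. Hence, for both databases and every event $E$,
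\[
G(E)\le F(E)\le(1+qb)G(E)+\delta|G|.
\]
It follows that
\[
\frac{F_x(E)}{|F_x|}\le(1+qb)\frac{G(E)}{|G|}+\delta\le(1+qb)(1+qb+\delta)\frac{F_{x'}(E)}{|F_{x'}|}+\delta .
\]
Since $\delta\le qb$, the factor on the right is at most $(1+qb)^4$.
\end{proof}

\begin{lem}[Composition for arbitrary alphabets]
\label{lem:compose}
Let $W$ be a single-column mechanism on $s$ entries with $\IC(W)\le h$, where $0<h\le s/k$. For $\epsilon\in(0,1]$ and $\delta,\gamma\in(0,\frac12)$, there is an $(\epsilon,\delta)$-DP mechanism for $k$ columns that uses at most
\[
\frac{Cs}{\epsilon\gamma^2}\,e^{12h/\gamma}\ln^4\frac{sk}{\epsilon\delta\gamma}
\]
entries and has the following property. For all $P_1,\dots,P_k\in\cp$, the distribution of each $Y_j$ is within total variation $\gamma$ of the output law of $W$ under $P_j$.
\end{lem}

The proof is in Appendix~\ref{app:compose}. Its main observation is that, when a mechanism is run on a random subsample, the expected divergence caused by one deletion telescopes as the size of the database varies. At most sizes it is therefore small, even after summing over the columns. Independence of the columns turns this into a tail bound, and Lemma~\ref{lem:monotone} turns the tail bound into privacy for all inputs.

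Part (b) of Theorem~\ref{thm:main} follows by applying Lemma~\ref{lem:compose}, with $s=n$ and $h=\rho n/k$, to the mechanism given by Lemma~\ref{lem:single}. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}

A tail bound would cost a power of $\ln(1/\delta)$. We avoid it by using a harmonic mean of likelihoods, for which condition (ii) of Lemma~\ref{lem:monotone} holds automatically. The term $\ln(1/\delta)$ then enters additively.

\begin{lem}[Harmonic composition]
\label{lem:harmonic}
Let $V$ be a strictly positive single-column mechanism on $s$ entries. Suppose that its output laws $Q_P$ satisfy
\begin{equation}
\label{eq:reverse}
\E_{X\sim P^s}\,\chi^2(Q_P\|V_X)\le\eta\quad\text{for all }P\in\cp.
\end{equation}
Let $\epsilon>0$, $\gamma\in(0,1)$, $0<\delta\le\min\{1,\epsilon/4\}$, and
\begin{equation}
\label{eq:N}
N\ge2s+\frac8\epsilon\left(3s+k\eta+\ln\frac4{\delta\gamma}\right).
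\end{equation}
There is an $(\epsilon,\delta)$-DP mechanism for $k$ columns and $N$ entries such that, for all $P_1,\dots,P_k\in\cp$, the distribution of each $Y_j$ is within total variation $\gamma+\sqrt\eta/2$ of $Q_{P_j}$.
\end{lem}

\begin{proof}
Let $V^k$ apply $V$ independently to each of the $k$ columns. For a sequence $z$ of at least $s$ entries, define
\begin{equation}
\nu_z(y)=\Bigg(\sum_{|B|=s}\frac1{V^k_{z_B}(y)}\Bigg)^{-1},
\end{equation}
where $B$ ranges over sets of positions of $z$. For length $s$ this is a probability measure, and adding an entry can only decrease it. Apply Lemma~\ref{lem:monotone} with $a=s$, $b=1$ and $q=e^\lambda-1$, where $\lambda=\epsilon/4$. The resulting mechanism is $(\epsilon,\delta)$-DP. Note that \eqref{eq:reverse} says
\begin{equation}
\label{eq:reverse2}
\E\sum_y\frac{Q_P(y)^2}{V_X(y)}\le1+\eta .
\end{equation}

{\em Failure is rare.} Let $Q=Q_{P_1}\times\dots\times Q_{P_k}$ and $Z=|F_X|-Z_0$. Let $A$ contain each index independently with probability $p=q/(1+q)$, so that
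\[
Z=(1+q)^N\,\E_A\big[\one\{|A|\ge s\}\,|\nu_{X_A}|\big].
\]
Since $1/p\le1+1/\lambda$, we have $Np\ge s$. A binomial variable is at least the integer part of its mean with probability at least $\frac12$, so $\PP[|A|\ge s]\ge\frac12$. The Cauchy-Schwarz inequality over $(A,y)$ now gives
\[
\frac14\le\frac Z{(1+q)^N}\ \E_A\Bigg[\one\{|A|\ge s\}\sum_y\frac{Q(y)^2}{\nu_{X_A}(y)}\Bigg].
\]
By \eqref{eq:reverse2} and independence of the columns, the sum over $y$ has expectation at most $\binom{|A|}se^{k\eta}$ over the database. Also, $\E_A\binom{|A|}s=\binom Nsp^s$. Therefore
\[
\PP[\bot]\le Z_0\,\E\frac1Z\le\frac4\delta\,e^{k\eta}\left(\binom Nsp^s\right)^2e^{-\lambda(N-s)} .
\]
Since $p\le\lambda$, we have $\binom Nsp^s\le(N\lambda)^s/s!\le4^se^{N\lambda/4}$. Hence, by \eqref{eq:N},
\[
\PP[\bot]\le\frac4\delta\exp\left(k\eta+3s+\lambda s-\frac{\lambda N}2\right)\le\gamma .
\]

{\em Each marginal is preserved.} Fix $j$. Let $\nu^-$ be defined like $\nu$, with column $j$ omitted. Then
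\[
\nu_{X_A}(y)=\nu^-_{X_A}(y^{-j})\,G_{A,y^{-j}}(y_j),
\qquad
\frac1{G_{A,y^{-j}}(y_j)}=\sum_{B\subseteq A,\ |B|=s}\frac{\pi(B|A,y^{-j})}{V_{X_{B,j}}(y_j)} .
\]
Here $X_{B,j}$ is column $j$ restricted to $B$, and $\pi(B|A,y^{-j})=\nu^-_{X_A}(y^{-j})/V^{k-1}_{X_B}(y^{-j})$ is a probability distribution over $B$.

Given the database and that the response is not $\bot$, the distribution of $Y_j$ is $u/|u|$, where $u$ is the average of $G_{A,y^{-j}}$ under weights proportional to $q^{|A|}\nu^-_{X_A}(y^{-j})$. Neither these weights nor $\pi$ depend on column $j$. Convexity of $t\mapsto1/t$ and \eqref{eq:reverse2} therefore give
\[
\E\sum_{y_j}\frac{Q_{P_j}(y_j)^2}{u(y_j)}\le1+\eta .
\]
A harmonic mean is at most the arithmetic mean, so $|u|\le1$, and the inequality remains true with $u/|u|$ in place of $u$. That is, $\E\,\chi^2(Q_{P_j}\|\,u/|u|)\le\eta$. Property~\ref{prop:div} and the bound on $\PP[\bot]$ complete the proof.
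\end{proof}

Condition \eqref{eq:reverse} is stronger than a bound on mutual information. When the information is small, however, it can be arranged at a constant cost. The proof is in Appendix~\ref{app:chi}.

\begin{lem}[From information to $\chi^2$]
\label{lem:chi}
Let $\Delta>\Delta_0$, $\gamma\in(0,1)$ and $\sigma>324\,\kappa(\Delta)^2$. There is an integer $s_0$ such that, for every sufficiently large multiple $s$ of $s_0$, some strictly positive single-column mechanism on $s$ entries has risk $\Delta+2\gamma$ and satisfies \eqref{eq:reverse} with $\eta=\sigma/s$.
\end{lem}

We now prove the upper bounds of Theorem~\ref{thm:limit}. Take a small $\gamma$ with $\Delta-4\gamma>\Delta_0$, and take $\sigma>324\,\kappa(\Delta-4\gamma)^2$. Apply Lemma~\ref{lem:chi} at risk $\Delta-4\gamma$ with $s\sim\sqrt{8\sigma k/(2\epsilon+24)}$, followed by Lemma~\ref{lem:harmonic}. Since $\eta\to0$, the risk is at most $\Delta$ for large $k$. The number of entries is
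\[
\left(2+\frac{24}\epsilon\right)s+\frac{8\sigma k}{\epsilon s}+o(\sqrt k)\le2\sqrt{\frac{208\,\sigma k}\rho}+o(\sqrt k),
\]
because $2/\epsilon+24/\epsilon^2\le26/\rho$. As $2\sqrt{208\cdot324}<520$, Property~\ref{prop:cont} gives the bound for $N_{\rm DP}$. For $N_{\rm MI}$, use this bound with slightly smaller $\epsilon$ and $\Delta$, and apply Lemma~\ref{lem:dptomi}, in which $n\delta_k\to0$.

For the lower bounds, let $n=N_{\rm MI}(k,\rho,\Delta)$. Lemma~\ref{lem:single} gives $n\,\IC(n,\Delta)\le\rho n^2/k$, which proves the claim if $n\to\infty$. If instead $n$ takes one value infinitely often, then $\IC(n,\Delta)=0$ for that value, and $\kappa(\Delta)=0$. Finally, for every $\gamma>0$, Lemma~\ref{lem:dptomi} and the upper bound give $N_{\rm DP}(k,\epsilon,\delta_k,\Delta)\ge N_{\rm MI}(k,\rho+\gamma,\Delta+\gamma)$ for large $k$. Let $\gamma\to0$ and use Property~\ref{prop:cont}. \qed

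\section{An Exact Identity}
\label{sec:exact}

So far, $\epsilon$ has been fixed while the database grows. If instead $n$ is fixed and $\epsilon$ grows with $k$, the equivalence is exact. It then applies to each mechanism individually, and no independence is needed.

Let $W$ be a single-column mechanism on $n$ entries. For nonempty $J\subseteq[n]$, define
\[
C_J=\max_{P_{X^n}}I(X_J;Y|X_{J^c}).
\]
Thus $\max_iC_{\{i\}}$ is the least $\rho$ for which $W$ is $\rho$-MI-DP. Let $\epsilon_k(\delta,\gamma)$ be the infimum of the values $\epsilon$ for which some $(\epsilon,\delta)$-DP mechanism is within total variation $\gamma$ of $W^k$ on every table with $n$ rows and $k$ columns.

\begin{thm}[Coding Theorem]
\label{thm:exact}
For all $\delta,\gamma>0$ with $\delta+\gamma<1$,
\begin{equation}
\lim_{k\to\infty}\frac{\epsilon_k(\delta,\gamma)}k=\max_iC_{\{i\}},
\qquad
\lim_{k\to\infty}\frac{\epsilon_k(0,\gamma)}k=\max_J\frac{C_J}{|J|}.
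\end{equation}
\end{thm}

\begin{proof}
The argument is related to the reverse Shannon theorem \cite{bsst}. Fix $\tau>0$. Since capacity equals information radius \cite{pw}, for each $J$ there are distributions $Q_{J,x}$, depending only on $x_{J^c}$, with $D(W_x\|Q_{J,x})\le C_J$ for every column $x$. For a table $x$, let $Q^k_{J,x}$ be their product over its columns. Let $T_x$ be the restriction of $W^k_x$ to the responses $y$ for which
\[
W^k_x(y)\le e^{k(C_J+\tau)}Q^k_{J,x}(y)\quad\text{for all }J .
\]
By Chebyshev's inequality, $|T_x|=1-o(1)$ uniformly in $x$.

For the first limit, let $t=\min\{\delta,\gamma\}/2$ and $M_x=(1-t)W^k_x+\frac tn\sum_iQ^k_{\{i\},x}$. If $x$ and $x'$ differ in entry $i$, then for large $k$,
\[
M_x(E)\le T_x(E)+\delta\le\frac nt\,e^{k(C_{\{i\}}+\tau)}M_{x'}(E)+\delta .
\]

For the second limit, let $c=\max_JC_J/|J|$ and $F_x(y)=\max_{x'}T_{x'}(y)\,e^{-k(c+2\tau)d(x,x')}$, where $d$ counts differing rows. Then
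\[
T_x\le F_x\le T_x+e^{-k\tau}\sum_JQ^k_{J,x}.
\]
Hence $|F_x|=1+o(1)$, and $F_x/|F_x|$ is within $o(1)$ of $W^k_x$. By the triangle inequality for $d$, it is $(k(c+2\tau)+o(1),0)$-DP.

For the converses, fix $J$, and choose a value of $x_{J^c}$ and a distribution of $X_J$ that attain $C_J$. Let $Q$ be the resulting distribution of the response. Draw the columns of $X$ independently in this way, and set
\[
E_x=\{y:W^k_x(y)>e^{k(C_J-\tau)}Q^k(y)\}.
\]
The law of large numbers gives $\E\,W^k_X(E_X)\to1$. Markov's inequality gives $\PP[y\in E_X]\le e^{-k(C_J-\tau)}$ for each $y$. Let $M$ be an admissible mechanism and let $x_0$ be a fixed table in the support of $X$. If $|J|=1$, or if $M$ has $\delta=0$, then
\[
1-\gamma-o(1)\le\E\,M_X(E_X)\le e^{|J|\epsilon}\,\E\,M_{x_0}(E_X)+\delta\le e^{|J|\epsilon-k(C_J-\tau)}+\delta .
\]
So $|J|\epsilon\ge k(C_J-\tau)-O(1)$. Let $\tau\to0$.
\end{proof}

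Cuff and Yu observed that MI-DP, unlike pure DP, does not extend from individuals to groups \cite[Section~5]{cuff-yu}. Theorem~\ref{thm:exact} shows that, after amortization, this is exactly the difference between $\delta>0$ and $\delta=0$.

\section{Consequences}
\label{sec:consequences}

\subsection{The Square-Root Law}

Fingerprinting arguments show that $k$ column means require order $\sqrt k$ entries \cite{buv}. The same holds for every nontrivial task over a convex family. Let $\Delta_*$ be the least risk of a mechanism that ignores its input.

\begin{cor}
\label{cor:sqrt}
If $\cp$ is convex and $\Delta_0<\Delta<\Delta_*$, then $\kappa(\Delta)\ge(\Delta_*-\Delta)/10$. In particular, both sample complexities in Theorem~\ref{thm:limit} have order $\sqrt k$.
\end{cor}

\begin{proof}
Let $W$ have $s$ entries, risk $\Delta$, information cost $h$ and output laws $Q_P$. By Property~\ref{prop:div} and Markov's inequality, $\tv{W_X-Q_P}\le\sqrt{5h/2}$ with probability at least $\frac45$ under $P^s$. If $\tv{P^s-P'^s}\le\frac12$, these events for $P$ and $P'$ intersect, so $\tv{Q_P-Q_{P'}}\le\sqrt{10h}$.

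Join any $P,P'\in\cp$ by the path $P\cos^2\phi+P'\sin^2\phi$, with $0\le\phi\le\pi/2$. This path is $1$-Lipschitz in $H$, and $H^2$ is subadditive over products. Steps of length $1/(2\sqrt s)$ therefore meet the condition above, and $\tv{Q_P-Q_{P'}}\le\lceil\pi\sqrt s\rceil\sqrt{10h}$. Sampling from one fixed $Q_P$ has risk at most $\Delta$ plus this amount. Taking the limit inferior gives $\Delta_*\le\Delta+\pi\sqrt{10}\,\kappa(\Delta)$.
\end{proof}

\subsection{Replicability}

An algorithm is {\em $\zeta$-replicable} \cite{ilps} if, for every $P\in\cp$, two runs with the same coins on independent samples disagree with probability at most $\zeta$. Replicability can need quadratically more data than privacy for one instance \cite{stable}. The next corollary shows that the reductions lose only logarithmic factors if one replicable instance is compared with about $n$ private ones.

\begin{cor}
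Fix $\gamma\in(0,\frac12)$, and let $0<\delta<\frac12$.
\begin{enumerate}
\item[(a)] If a $\zeta$-replicable algorithm on $n$ entries has risk $\Delta$, then the $n$-fold task has a $(1,\delta)$-DP solution with risk $\Delta+\zeta+\gamma$ on $O_\gamma(n\ln^4(2n/\delta))$ entries.
\item[(b)] If the $k$-fold task has a $(1,\delta)$-DP solution with risk $\Delta$ on $n\le1/(5\delta)$ entries, then some $4\sqrt{n/k}$-replicable algorithm on $n$ entries has risk $\Delta+n\delta$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $w_1$ and $w_2$ be the response distributions on two independent samples, and let $Q$ be their common mean. Respond according to $\min\{w_1,w_2\}$, and put the missing mass on $\bot$. Its expectation is at most $\zeta$. Since $\E\min\{w_1,w_2\}^2\le\E\,w_1w_2=Q^2$, Property~\ref{prop:golden} with $R=(Q+\one_\bot)/2$ and Jensen's inequality bound the information by $\ln4$. Apply Lemma~\ref{lem:compose} with $s=2n$, $k=n$ and $h=2$.

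For (b), Lemmas~\ref{lem:dptomi} and~\ref{lem:single} give a mechanism with risk $\Delta+n\delta$ and information cost at most $2n/k$. For this mechanism, $\E\tv{w_1-w_2}\le2\sqrt{n/k}$. Correlated sampling \cite{kt} uses shared coins to sample from any two distributions with disagreement probability at most twice their total variation distance.
\end{proof}

\section{Limits of the Equivalence}
\label{sec:limits}

The first example shows that $k$ must be large. It is a variant of the private sampling problem of \cite{sampling}.

\begin{example}[Finding a point of the support]
\label{eg:support}
Let $\cx=\cy=[K]$ with $K$ even. Let $\cp$ consist of the uniform distributions on sets $S$ of size $K/2$, with loss $\one\{y\notin S\}$. Publishing a random row has risk $0$ and is $(k\ln K/n)$-MI-DP. So $n=\lceil k\ln K\rceil$ entries suffice for $1$-MI-DP.

Now take a $(1,\delta)$-DP mechanism on $N$ entries, and choose the support $S$ of the first column at random. Replacing row $i$ by an independent copy shows that $Y_1$ equals the first attribute of that row with probability at most $2e/K+\delta$. If $Y_1$ does not occur in the first column, then it lies outside $S$ with conditional probability at least $\frac12$. Risk $\frac14$ therefore forces $N(2e/K+\delta)\ge\frac12$. Whenever $N\delta\le\frac14$, we get
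\[
N\ge\frac K{8e}=\Omega\big(e^{n/k}\big).
\]
\end{example}

Together with Theorem~\ref{thm:main}, this locates the transition. For fixed $\epsilon$ and $\gamma$, the overhead is polynomial in $n$ and $\ln(k/\delta)$ for all tasks when $k=\Omega(n/\ln n)$. It can be superpolynomial when $k=o(n/\ln n)$.

The second example shows the role of independence in Theorem~\ref{thm:limit}.

\begin{example}[Column means]
Let $\cp$ be the Bernoulli distributions, let $\cy$ be a grid in $[0,1]$ of spacing at most $\alpha/2$, and use absolute error as the loss. Add Gaussian noise of standard deviation $\alpha/2$ to the sample mean and round to the grid. For large $s$, this has risk $\alpha$ with room to spare, and its information is at most $1/(2\alpha^2s)$. Hence $\kappa(\alpha)\le1/\alpha$. For $\epsilon\le1$ and large $k$, Theorem~\ref{thm:limit} shows that $O(\sqrt k/(\alpha\epsilon))$ entries suffice throughout its range of $\delta$.

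For the empirical means of an arbitrary database, Gaussian noise still gives $\epsilon^2$-MI-DP with $O(\sqrt k/(\alpha\epsilon))$ entries. But for small $\alpha$ and $2^{-\Omega(n)}\le\delta\le n^{-1-\Omega(1)}$, every $(\epsilon,\delta)$-DP mechanism with expected average error $\alpha$ needs $n=\Omega(\sqrt{k\ln(1/\delta)}/(\alpha\epsilon))$ entries \cite{su}. So equivalence up to a constant factor fails if accuracy is required on all databases.
\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:dptomi}}
\label{app:dptomi}

Let $x^{(i)}$ be $x$ with entry $i$ replaced by a fixed default value. Define
\[
M'_x(y)=\min\big\{M_x(y),\ e^\epsilon M_{x^{(1)}}(y),\dots,e^\epsilon M_{x^{(n)}}(y)\big\},
\]
and put the missing mass on $\bot$. That mass is at most $\sum_i\sum_y(M_x(y)-e^\epsilon M_{x^{(i)}}(y))_+\le n\delta$.

Fix $i$ and $x^{-i}$. For every $x_i$, the measure $M'_x$ is dominated by $e^\epsilon M_{x^{(i)}}+n\delta\one_\bot$, which does not depend on $x_i$. Normalizing this measure and using Property~\ref{prop:golden} bounds the information by $\ln(e^\epsilon+n\delta)\le\epsilon+n\delta$.

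For $\epsilon\le1$, use $R=M_{x^{(i)}}+n\delta\one_\bot$ instead. The power series of $f(e^u)$ gives $f(e^{\pm\epsilon})\le\epsilon^2$. By convexity,
\[
f(t)\le\epsilon^2+(1-e^\epsilon t)_+\quad\text{for }0\le t\le e^\epsilon .
\]
The symbol $\bot$ contributes at most $n\delta$ to the divergence, so
\[
D(M'_x\|R)\le n\delta+\epsilon^2+\sum_{y\ne\bot}\big(M_{x^{(i)}}(y)-e^\epsilon M'_x(y)\big)_+
\le n\delta+\epsilon^2+\delta+e\,n\delta\le\epsilon^2+5n\delta .
\]
Averaging over $x^{-i}$ completes the proof. \qed

\section{Proof of Lemma~\ref{lem:compose}}
\label{app:compose}

We obtain error $6\gamma$ with $e^{2h/\gamma}$ in place of $e^{12h/\gamma}$. The lemma follows by rescaling $\gamma$. We may decrease $\delta$ so that $\delta\le\epsilon/4$. For an integer $L$ to be chosen, set
\begin{gather*}
\Lambda=e^{1+h/\gamma},\qquad g=\left\lceil\log_2\frac1{\delta\gamma}\right\rceil,\qquad m=\left\lceil\frac{L\Lambda}\gamma\right\rceil,\\
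\tau=\left\lceil\frac{84Ls}{\gamma^2}\right\rceil,\qquad t_0=2Lsm,\qquad t_1=t_0+g\tau .
\end{gather*}
We need
\begin{equation}
\label{eq:L}
9k\,(2et_1)^g\,e^{-L/2}\le\gamma .
\end{equation}
Let $u=\ln(sk\Lambda/(\delta\gamma))$. Then $g\le Cu$, and $t_1\le CsL^2\Lambda/\gamma^2$ when $L\ge g$. So $L=\lceil C'u^2\rceil$ satisfies \eqref{eq:L} for a large absolute constant $C'$. The mechanism will use $N=\lceil12e\,t_1/\epsilon\rceil\le Cs\Lambda u^4/(\epsilon\gamma^2)$ entries, which is within the claimed bound.

\paragraph{Step 1: Trimming one column.}
Divide $sm$ entries into $m$ blocks. Let $w_1,\dots,w_m$ be the response distributions of $W$ on the blocks, and let $\bar w$ be their average. For each $y$, sort the values as $w_{(1)}(y)\ge\dots\ge w_{(m)}(y)$. With weights $\omega_r=\min\{1,2^{r-L}\}$, define
\begin{equation}
\label{eq:T}
T(y)=\frac1m\sum_r\omega_rw_{(r)}(y)=\min_\pi\frac1m\sum_r\omega_{\pi(r)}w_r(y),
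\end{equation}
where $\pi$ ranges over permutations. Let $V$ respond according to $(1-\gamma)T$, with the remaining mass on $\bot$. This mass is at least $\gamma$. Fix $P\in\cp$, and let $Q$ be the output law of $W$. We establish three facts.

First, $V$ is $(\ln2,2^{1-L})$-DP. If one block changes, then $w_{(r)}\le w'_{(r-1)}$ for $r\ge2$. Since $\omega_r\le2\omega_{r-1}$, we get $T\le2T'+\omega_1w_{(1)}/m$, and the last term has mass at most $2^{1-L}$. By the second form in \eqref{eq:T}, $|T|$ changes by at most $1/m\le\gamma$. So the probability of $\bot$ changes by a factor of at most $2$.

Second, the output law of $V$ is within total variation $3\gamma$ of $Q$. Indeed,
\[
0\le\bar w-T\le\frac1m\sum_{r<L}w_{(r)}\le\frac{L\Lambda}mQ+\frac1m\sum_rw_r\one\{w_r>\Lambda Q\}.
\]
By Property~\ref{prop:div}, the expected mass on the right is at most $\gamma+h/(\ln\Lambda-1)=2\gamma$. Since $\E\bar w=Q$, the claim follows.

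Third, $\IC(V)\le7h/\gamma$. Let $c=\frac1m\sum_r\omega_r\le1$. Averaging over permutations in \eqref{eq:T} gives $T\le c\bar w$. Also, $\sqrt{T(y)}$ is a minimum of weighted Euclidean norms of the vector $(\sqrt{w_r(y)})_r$, so it is $m^{-1/2}$-Lipschitz in that vector. Comparing with the case in which every $w_r$ equals $Q$ gives
\[
\E\,H(T,cQ)^2\le\frac1m\sum_r\E\,H(w_r,Q)^2\le h .
\]
Where $T\le cQ$, use $f(t)\le2(1-\sqrt t)^2$. Elsewhere, use $T\le c\bar w$ and the monotonicity of $f$ on $[1,\infty)$. This yields
\[
\E\,D(T\|cQ)\le2\,\E\,H(T,cQ)^2+\E\,D(\bar w\|Q)\le3h .
\]
Now apply Property~\ref{prop:golden} with $R$ equal to $(1-\gamma)cQ$, completed to a probability measure on $\bot$. The symbol $\bot$ contributes at most $(|T|-c)^2/\gamma\le4H(T,cQ)^2/\gamma$. The expected total is at most $3h+4h/\gamma\le7h/\gamma$.

\paragraph{Step 2: Subsampling.}
For a column $z$ of length $t\ge sm$, let $U_z$ be the average of $V$ over all ordered tuples of $sm$ distinct positions. The output law of $U$ equals that of $V$. For $t>sm$, we have $U_z=\frac1t\sum_iU_{z^{-i}}$. Let $I_{j,t}$ be the mutual information between $Z\sim P_j^t$ and the response of $U$. By this averaging identity and symmetry,
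\begin{equation}
\label{eq:telescope}
\E\,D(U_{Z^{-i}}\|U_Z)=I_{j,t-1}-I_{j,t}.
\end{equation}
In particular, $I_{j,t}$ is nonincreasing in $t$. By convexity, $\sum_jI_{j,t_0}\le7kh/\gamma\le7s/\gamma$.

The mechanism draws $a$ uniformly from $\{t_0,t_0+g,\dots,t_0+(\tau-1)g\}$, independently of the data. By telescoping and Markov's inequality, with probability at least $1-\gamma$,
\begin{equation}
\label{eq:window}
\sum_j(I_{j,a}-I_{j,a+g})\le\frac1{12L}.
\end{equation}
Privacy will hold for every $a$. In analyzing accuracy, we assume \eqref{eq:window}.

\paragraph{Step 3: One deletion.}
For a table $z$, let $M_z$ apply $U$ independently to each column. Suppose that $a<t\le a+g$, the table $X$ has $t$ random rows, and $Y\sim M_X$. We claim that for each $i$,
\begin{equation}
\label{eq:tail}
\PP\big[M_X(Y)>e\,M_{X^{-i}}(Y)\big]\le9k\,e^{-L/2}.
\end{equation}

Consider one column $z$. A random tuple uses position $i$ with probability $\theta=sm/t\le1/(2L)$. Replacing $i$ in such a tuple by a random unused position gives a uniform tuple that avoids $i$. Privacy of $V$ therefore implies
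\[
U_z(E)\le(1+\theta)U_{z^{-i}}(E)+\theta\,2^{1-L}\quad\text{for all }E .
\]
Let $\xi=U_z/U_{z^{-i}}$ and $G=\{\xi\le1+2\theta\}$, ignoring responses at which both measures vanish. Taking $E=G^c$ gives $U_z(G^c)\le(1+2\theta)2^{1-L}\le6\cdot2^{-L}$.

On $G$, we have $L(\xi-1)\le1$, so $\xi^L\le e^{L(\xi-1)}\le1+L(\xi-1)+L^2(\xi-1)^2$. We also have $(\xi-1)^2\le6(\sqrt\xi-1)^2$ on $G$, and $\sum_GU_{z^{-i}}(\xi-1)\le0$. Thus
\[
\sum_GU_z\,\xi^{L-1}=\sum_GU_{z^{-i}}\,\xi^L\le1+6L^2H(U_z,U_{z^{-i}})^2\le1+6L^2D(U_{z^{-i}}\|U_z).
\]
The columns, together with their responses, are independent. By \eqref{eq:telescope} and \eqref{eq:window},
\[
\E\prod_j\xi_j(Y_j)^{L-1}\one\{Y_j\in G_j\}\le\exp\left(\frac{6L^2}{12L}\right)=e^{L/2}.
\]
Markov's inequality and a union bound show that the left side of \eqref{eq:tail} is at most $e^{1-L/2}+6k2^{-L}$. This proves the claim.

\paragraph{Step 4: Privacy for all databases.}
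Let $z$ have between $a$ and $a+g$ rows. A {\em pair in $z$} consists of a subsequence $z'$ of $z$ of length greater than $a$ and a sequence $z''$ obtained from $z'$ by one deletion. A response $y$ {\em violates} the pair if $M_{z'}(y)>e\,M_{z''}(y)$. Let $\nu_z$ be the restriction of $M_z$ to the responses that violate no pair in $z$. For longer $z$, let $\nu_z=0$.

These measures satisfy the hypotheses of Lemma~\ref{lem:monotone} with $b=e$. With $q=\epsilon/(4e)$, that lemma gives an $(\epsilon,\delta)$-DP mechanism on $N$ entries for each $a$. The mixture over $a$ is also $(\epsilon,\delta)$-DP.

If $y$ violates some pair in $z$, choose one with $z'$ as long as possible. No step on a chain of deletions from $z$ to $z'$ is violated, so $M_z(y)\le e^gM_{z'}(y)$. There are at most $(2t_1)^g$ pairs. Hence \eqref{eq:tail} and \eqref{eq:L} give
\[
\E\,|\nu_{X_A}|\ge1-\gamma\quad\text{whenever }a\le|A|\le a+g .
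\]

Let $Z_*=\sum_{t=a}^{a+g}\binom Ntq^t$. Since $qN\ge3t_1$, consecutive terms have ratio $q(N-t)/(t+1)\ge2$. So $Z_0\le2^{-g}Z_*/\delta\le\gamma Z_*$, and $|F_X|\le(1+\gamma)Z_*$. The distribution of the response therefore dominates the measure
\[
\frac1{(1+\gamma)Z_*}\sum_Aq^{|A|}\,\E\,\nu_{X_A}.
\]
This measure has mass at least $1-2\gamma$, and it is also dominated by the product of the $k$ output laws of $V$. The response is thus within total variation $2\gamma$ of that product. Adding $\gamma$ for the failure of \eqref{eq:window} and $3\gamma$ from Step~1 gives error $6\gamma$ for each $Y_j$. \qed

\section{Proof of Lemma~\ref{lem:chi}}
\label{app:chi}

Let $s_1\to\infty$ along a sequence on which $s_1h\to\kappa(\Delta)^2$, where $h=\IC(s_1,\Delta)$. In particular, $h\to0$. All estimates below are uniform in $P\in\cp$.

Take a mechanism that attains $h$, and replace its response by a uniform one with probability $\gamma$. The result $W$ has risk $\Delta+\gamma$ and information cost at most $h$. All its probabilities are at least $\beta=\gamma/|\cy|$. Let $Q$ be its output law.

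On $s_0=3s_1$ entries, compute the response distributions $w_1,w_2,w_3$ of $W$ on three disjoint blocks. Let $U$ be one member of a pair that is closest in Hellinger distance. Put $r_i=H(w_i,Q)$, and let $r$ be the median of these three numbers. The closest pair is at distance at most $2r$, and every pair has a member within $r$ of $Q$. Hence $H(U,Q)\le3r$. The $r_i$ are independent with $\E\,r_i^2\le h$, so
\[
\E\,r^2\le\tfrac12\sum_i\E\,r_i^2\le\tfrac32h,
\qquad
\E\,r^4\le\sum_{i<i'}\E\,r_i^2r_{i'}^2\le3h^2 .
\]
The pointwise inequality $(\sqrt U+\sqrt Q)^2\le8Q+2(\sqrt U-\sqrt Q)^2$ gives
\[
\E\,\chi^2(U\|Q)\le8\,\E\,H(U,Q)^2+\frac2\beta\,\E\,H(U,Q)^4\le108h+\frac{486h^2}\beta .
\]

Let $Q'=\E\,U$. Then $\tv{Q'-Q}=O(\sqrt h)$, and both measures are at least $\beta$ pointwise. Since the mean minimizes squared error,
\[
s_0\sum_y\frac{\operatorname{Var}U(y)}{Q'(y)}\le3s_1\,(108+o(1))\,h\ \longrightarrow\ 324\,\kappa(\Delta)^2 .
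\]
Fix $s_1$ so large that the left side is at most some $\sigma'<\sigma$, and so that responding according to $U$ has risk $\Delta+2\gamma$.

On $s=ms_0$ entries, let $V$ be the average of the distributions $U$ computed on $m$ disjoint blocks. Then $V\ge\beta$, and $V$ has the same risk and the same output law $Q'$. Pointwise, $1/V\le1/Q'+|V-Q'|/\beta^2$. The fourth-moment bound for an average of bounded independent variables gives $\E|V(y)-Q'(y)|^3=O(m^{-3/2})$. Therefore
\[
\E\,\chi^2(Q'\|V)\le\frac{\sigma'}{ms_0}+O\!\left(\frac{|\cy|}{\beta^2m^{3/2}}\right)\le\frac\sigma s
\]
for all sufficiently large $m$. \qed

\end{document}
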